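\documentclass[twocolumn,aps,prd,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathcal{E}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}\ }
\begin{document}
\title{Reconstructing dark matter halos from acceleration radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter (DM) around a black hole (BH) modifies the acceleration radiation of a freely falling atom. This imprint has been explored numerically for perfect fluid dark matter (PFDM). Analytical studies of the radiation rely on expansions about the horizon, which cannot sense the body of a halo. In this work we show that the radiation encodes the whole halo. We consider a general static, spherically symmetric, asymptotically flat BH, with the exact trajectory and the exact four-dimensional scalar modes. For every atomic gap, the inverse temperature of the soft monopole radiation turns out to be the Fourier sine transform of a simple function of the metric along the fall. Inverting it, we prove that two atomic beams of different energies determine both metric functions, and hence the density and both pressures, everywhere outside the horizon. No equation of state or analyticity is assumed, and one beam is not enough. We also prove that, for atoms of specific energy at least two, PFDM shifts the temperature in the direction of the sign of its parameter $\alpha$ at every gap, throughout $-2M<\alpha\le 2M$. The critical density suggested earlier plays no role in this ordering.
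\end{abstract}
\maketitle

\section{Introduction}

Quantum fields in curved spacetime associate a temperature with a horizon, as shown by Hawking radiation \cite{Hawking} and the Unruh effect \cite{Unruh}. Scully \textit{et al.} \cite{Scully} found a quantum optical counterpart. An atom falling through the Boulware vacuum \cite{Boulware} of a black hole (BH) can become excited while emitting a photon, and for a large atomic gap the emission is Planckian at the Hawking temperature. The same holds for general static BHs, because only the logarithmic phase of the field at the horizon matters in this limit \cite{Camblong}.

Astrophysical BHs are expected to sit inside halos of dark matter (DM) \cite{Arbey}, so it is natural to ask what this acceleration radiation reveals about a halo. Bukhari and Wang \cite{BW} raised the question for perfect fluid dark matter (PFDM) \cite{Kiselev,LiYang}, which is described by one parameter $\alpha$. They dropped the scattering potential and evaluated the excitation probability numerically. They reported that the emission is suppressed below $\alpha_c=2M/(1+e)$, where the horizon radius is smallest, and grows above it.

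Other work has gone beyond the leading Planck factor. Corrections have been computed from further terms of the near-horizon expansion \cite{Sen,Pantig,Uktamov}, and the effects of switching and cavity walls have been isolated \cite{Lobos}. Closest to our aim, Ara\'ujo Filho, Heidari and Barros \cite{AHB} recovered two geometric coefficients at the horizon from the photon counts of an oriented falling dipole. Such expansions are local, and they do not distinguish two halos that agree near the horizon. Inverse problems have also been treated for other data, including Hawking spectra \cite{Volkel} and classical telemetry sent by falling probes \cite{Telemetry}. We know of no determination of the full exterior from acceleration radiation.

In this work we expand in the photon frequency, and keep the atomic gap and the geometry arbitrary. This gives an exact temperature at every gap (Result 1). The formula can be inverted, and two atomic beams then fix the complete exterior metric and stress tensor (Result 2). It also yields an inequality, valid at all gaps, between a class of halos and the Schwarzschild BH (Result 3). For PFDM, this decides the direction of the effect analytically and revises the conclusion of Ref.~\cite{BW} (Result 4).

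Section~\ref{geom} describes the geometry, the trajectory and the modes. The spectrum is derived in Sec.~\ref{spec}. Section~\ref{res} contains the reconstruction and the inequalities, and Sec.~\ref{concl} concludes. We set $G=c=\hbar=k_B=1$.

\section{The background geometry and the scalar field}\label{geom}

\subsection{The setup}

A two-level atom with gap $\omega>0$ falls radially from infinity through the halo. It couples weakly to a minimally coupled massless scalar field, whose quanta we call photons. A distant observer counts the photons of frequency $\nu>0$ in a chosen multipole $l$. The field starts in the Boulware vacuum. In Refs.~\cite{Scully,BW} a mirror near the horizon serves to prepare this state. As in those calculations, we adopt the state and impose no reflecting condition on the modes.

\subsection{Halo and horizon}

We write the static, spherically symmetric line element as
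\begin{equation}\label{metric}
d\Sigma^2=-f(x)\,dt^2+\frac{dx^2}{f(x)}+r(x)^2d\Omega^2,\qquad x>0,
\end{equation}
and denote $d/dx$ by a prime. We say that a function is \emph{of order $-n$} if, for every $j\ge0$, its $j$th derivative decays at infinity at least like the power $-n-j$. Our only standing assumptions are the following.
\begin{itemize}
\item[(H1)] The functions $f$ and $r$ are smooth on $[0,\infty)$, with $r>0$, $f>0$ for $x>0$, $f(0)=0$ and $f'(0)=2\kappa>0$.
\item[(H2)] The functions $f-1$ and $r'-1$ are of order $-\delta$ for some $\delta\in(0,1)$.
\end{itemize}
Thus $x=0$ is a horizon of radius $r_g=r(0)$ and surface gravity $\kappa$. Einstein's equations give the density and the two pressures,
\begin{align}
8\pi\rho&=\big(1-fr'^2-f'rr'-2frr''\big)/r^2,\nonumber\\
8\pi p_r&=\big(fr'^2+f'rr'-1\big)/r^2,\label{stress}\\
8\pi p_t&=f''/2+(f'r'+fr'')/r .\nonumber
\end{align}

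The PFDM geometry has $r=r_g+x$ and
\begin{equation}\label{pfdm}
f=1-\frac{2M}{r}+\frac{\alpha}{r}\ln\frac{r}{|\alpha|}
 =1-\frac{r_g}{r}+\frac{\alpha}{r}\ln\frac{r}{r_g},
\end{equation}
where
\begin{equation}\label{rg}
2M=r_g+\alpha\ln w,\quad w=\frac{r_g}{|\alpha|},\quad \kappa=\frac{r_g+\alpha}{2r_g^2}.
\end{equation}
For $0<\alpha\le2M$, the condition $w+\ln w=2M/\alpha$ gives $w\ge1$, and so $r_g\le2M$. For $-2M<\alpha<0$, the outer horizon is the root $w>1$ of $w-\ln w=2M/|\alpha|$, and so $r_g>2M$. Both assumptions hold in these ranges. Equation~(\ref{stress}) gives
\begin{equation}\label{rhopfdm}
\rho=-p_r=2p_t=-\frac{\alpha}{8\pi r^3}.
\end{equation}
The case $\alpha>0$ studied in Ref.~\cite{BW} therefore has negative density, a known feature of this metric \cite{Zhang,Zahid}. We treat both signs.

\subsection{Radial geodesics}

Let $s$ be the proper time that remains before the atom crosses the horizon, and let a dot denote $d/ds$. An atom of specific energy $\E>0$ obeys
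\begin{equation}\label{geo}
\dot x=v\equiv\sqrt{\E^2-f},\qquad \dot t=-\E/f .
\end{equation}
We always take $\E^2>\sup f$ and call such energies admissible. Then $v$ is bounded above and below by positive constants, so $x$ and $s$ are comparable.

This condition matters for PFDM. When $\alpha>0$, the function (\ref{pfdm}) exceeds $1$ for $r>\alpha e^{2M/\alpha}$, and its maximum is $1+e^{-1-2M/\alpha}$. An atom with $\E=1$, the value used in Ref.~\cite{BW}, cannot arrive from infinity.

The central quantity below is the function
\begin{equation}\label{D}
D(s)=\frac{\E+vq}{f},\qquad q=\frac{r_g^2}{r^2},
\end{equation}
evaluated along the fall. If $q$ were $1$, it would be the Doppler factor of an outgoing ray. Near the horizon $x=\E s-\kappa s^2/2+O(s^3)$ and $v=\E-\kappa s+O(s^2)$. Hence $D-1/(\kappa s)$ is smooth on $[0,\infty)$, and its value at $s=0$ is
\begin{equation}\label{c}
c=-\E\left[\frac{f''(0)}{4\kappa^2}+\frac{r'(0)}{\kappa r_g}\right]=-\frac{4\pi\E\,p_t(r_g)}{\kappa^2}.
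\end{equation}
At infinity $D$ tends to $D_\infty=\E$, and $D-D_\infty$ is of order $-\delta$.

\subsection{Outgoing field modes}

For $\Phi=Y_{lm}e^{-i\nu t}F(x)$, the Klein-Gordon equation reads
\begin{equation}\label{KG}
(r^2fF')'+\big[\nu^2r^2/f-l(l+1)\big]F=0 .
\end{equation}
In the tortoise coordinate $r_*=\int dx/f$, the product $rF$ obeys a Schr\"odinger equation with the integrable potential $f[(fr')'/r+l(l+1)/r^2]$. In particular, $F$ and $fF'$ are bounded at fixed $\nu$.

A photon counted at infinity occupies the mode that sends no flux through the future horizon. Its radial function is $F=e^{i\nu r_*}\tilde F$, where
\begin{equation}\label{Ft}
(r^2f\tilde F')'+2i\nu r(r\tilde F)'=l(l+1)\tilde F .
\end{equation}
The horizon is a regular singular point of this equation, with exponents $0$ and $-i\nu/\kappa$. We take the smooth solution with $\tilde F(0)=1$. The normalized mode is $\mathcal{T}_l\,Y_{lm}e^{-i\nu t}F/\sqrt{4\pi\nu r_g^2}$, where $|\mathcal{T}_l|^2$ is the greybody factor. Reference~\cite{AHB} makes the same choice for the Maxwell field.

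The mode $F=e^{i\nu r_*}$ of Refs.~\cite{Scully,BW} follows by setting $l=0$, $r'=0$ and $q=1$ in the wave equation. We call this the \emph{potential-free model}. Section~\ref{spec} applies to it with these substitutions and with $D_\infty=\E+\sqrt{\E^2-1}$, the constant $c$ being given by the first form in Eq.~(\ref{c}).

\section{Emission spectrum}\label{spec}

\subsection{Transition probabilities}

In terms of the proper time $\tau=-s$, the interaction is
\begin{equation}
V=g\,e^{-\epsilon s}\,\hat\Phi\,\big(\hat\sigma e^{-i\omega\tau}+\text{h.c.}\big).
\end{equation}
We work to lowest order in $g$ and then remove the adiabatic switching, $\epsilon\to0^+$. Let $P_+$ be the probability per unit frequency that a ground-state atom becomes excited and emits a photon of multipole $l$ to infinity. Let $P_-$ be the same quantity for an excited atom that decays. First-order perturbation theory gives
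\begin{align}
P_\pm&=\frac{g^2(2l+1)|\mathcal{T}_l|^2}{16\pi^2\nu r_g^2}\,|A_\pm|^2,\label{P}\\
A_\pm&=\lim_{\epsilon\to0^+}\int_0^\infty e^{zs}G(s)\,ds,\qquad z=\pm i\omega-\epsilon,\label{A}
\end{align}
with $G=e^{-i\nu t}F$ evaluated on the trajectory. The integral stops at $s=0$ because the atom cannot influence the counter after it crosses the horizon. In the normalization of Ref.~\cite{BW}, the excitation probability of the potential-free model is $P_{ex}=g^2|A_+|^2$.

The greybody factor and the coupling cancel in the ratio of counts $P_-/P_+$. The amplitude $A_-$ also governs absorption by a ground-state atom. Hence $P_+/P_-$ is the Boltzmann factor in the master equation of Ref.~\cite{Scully}.

One identity will control the distant part of the trajectory. Fix a unit of length. Let $X$ be a bounded solution of a linear system $\dot X=\mathsf{M}X$ on $s\ge1$, and let $\bm a(s)$ be a row vector. If $z+\mathsf{M}$ has a bounded inverse, integration by parts gives
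\begin{multline}\label{ibp}
\int_1^\infty e^{zs}\bm aX\,ds=-\Big[e^{zs}\bm a(z+\mathsf{M})^{-1}X\Big]_{s=1}\\
+\int_1^\infty e^{zs}(\mathcal{L}\bm a)X\,ds,
\end{multline}
where $\mathcal{L}\bm a=-\frac{d}{ds}[\bm a(z+\mathsf{M})^{-1}]$. In both applications, $\bm a$ and $\mathsf{M}$ are constants plus terms of order $-\delta$. Then $\mathcal{L}^n\bm a$ is of order $-n-\delta$ for $n\ge1$, and the limit $\epsilon\to0$ can be taken under the last integral.

\subsection{Soft photons at arbitrary gap}\label{soft}

We take $l=0$, fix $\omega$, and let $\nu\to0$. The mode cannot be expanded in $\nu$ uniformly, since $\nu r_*$ is unbounded at both ends of the fall. We therefore begin with bounds that hold everywhere. Constants $C$ are independent of $\nu$, $\epsilon$ and position.

Put $K=fF'/(i\nu)$ and $Y=e^{-i\nu r_*}(F,K)^T$. Equation~(\ref{KG}) becomes
\begin{equation}\label{Y}
\frac{dY}{dr_*}=\Big[i\nu(\mathsf{S}-1)-\frac{2fr'}{r}\mathsf{P}\Big]Y,
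\end{equation}
with $\mathsf{S}=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\mathsf{P}=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$, and $Y\to(1,1)^T$ at the horizon. The first term in the bracket is anti-Hermitian. The second increases $|Y|$ only where $r'<0$, which by (H2) is a bounded range of $x$. The outward propagator thus has norm at most $\exp\int\max(-2r'/r,0)\,dx$, for every $\nu$.

At $\nu=0$ the solution is $Y_0=(1,q)^T$, which corresponds to the familiar low-frequency monopole solution \cite{DGM}. The difference $Y-Y_0$ vanishes at the horizon and obeys Eq.~(\ref{Y}) with the source $i\nu(1-q)(-1,1)^T$. Since $|1-q|/f$ is bounded, Duhamel's formula gives
\begin{equation}\label{Ybound}
|Y|\le C,\qquad |Y-Y_0|\le C\nu x .
\end{equation}
The first row of Eq.~(\ref{Y}) now has the right side $i\nu(q-1)+O(\nu^2x)$. At fixed $x$, therefore, $Y_1-1$ is an imaginary term linear in $\nu$ plus $O(\nu^2)$.

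Next let $u=t-r_*$, with the origin of $t$ chosen so that $u=0$ at $s=1$. We have just shown that
\begin{equation}\label{G1}
G(1)=1+O(\nu),\qquad |G(1)|^2=1+O(\nu^2).
\end{equation}
Define $X=e^{-i\nu u}Y=(G,H)^T$. Since $\dot u=-(\E+v)/f$, we have $|u|\le C(s+|\ln s|)$, and Eq.~(\ref{Ybound}) gives
\begin{equation}\label{Xbound}
|X|\le C,\qquad |X-Y_0|\le C\nu\,(s+|\ln s|).
\end{equation}
Along the trajectory $\dot X=\mathsf{M}X$, with
\begin{equation}\label{M}
\mathsf{M}=\frac{i\nu}{f}(\E+v\mathsf{S})-\frac{2vr'}{r}\mathsf{P}.
\end{equation}
In particular $\dot G=i\nu D_\nu$, where $D_\nu=(\E G+vH)/f$. At $\nu=0$ this is the function $D$ of Eq.~(\ref{D}).

We integrate Eq.~(\ref{A}) by parts, using the primitive $(e^{zs}-1)/z$ on $(0,1)$ and $e^{zs}/z$ on $(1,\infty)$. The result is the exact relation
\begin{align}
\mp i\omega A_\pm&=G(1)+i\nu I_\pm(\nu),\label{exact}\\
I_\pm(\nu)&=\lim_{\epsilon\to0^+}\bigg[\int_0^1(e^{zs}-1)D_\nu\,ds+\int_1^\infty e^{zs}D_\nu\,ds\bigg].\nonumber
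\end{align}

We claim that $I_\pm(\nu)=I_\pm(0)+O(\nu)$. In the first integral, $|e^{zs}-1|/f$ is bounded, so the claim follows from Eq.~(\ref{Xbound}). In the second, $D_\nu=\bm aX$ with $\bm a=(\E,v)/f$. At $\nu=0$ the matrix $z+\mathsf{M}$ is diagonal, and both entries have imaginary part $\pm\omega$. Its inverse thus has norm at most $2/\omega$ on $s\ge1$ for all small $\nu$.

We may then apply Eq.~(\ref{ibp}) twice. The boundary terms change by $O(\nu)$ when $\nu$ is set to zero. The vector $\mathcal{L}^2\bm a$ and its $\nu$ derivative are $O(s^{-2-\delta})$, uniformly in small $\nu$ and $\epsilon$. By Eq.~(\ref{Xbound}), the remaining integral changes by at most $C\nu\int_1^\infty s^{-1-\delta}ds$. This proves the claim.

Finally, Eqs.~(\ref{G1}) and (\ref{exact}) give $\omega^2|A_\pm|^2=1-2\nu\,\mathrm{Im}\,I_\pm(0)+O(\nu^2)$. We have obtained the following.

\result{1}\textit{For every geometry obeying (H1) and (H2), every admissible energy and every gap, the monopole radiation satisfies}
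\begin{align}
\omega^2|A_\pm|^2&=1\mp\tfrac12\beta(\omega)\,\nu+O(\nu^2),\label{softA}\\
\ln(P_-/P_+)&=\beta(\omega)\,\nu+O(\nu^2),\label{softP}
\end{align}
\textit{with the inverse temperature}
\begin{equation}\label{beta}
\boxed{\ \beta(\omega)=4\lim_{\epsilon\to0^+}\int_0^\infty e^{-\epsilon s}\,\frac{\E+vq}{f}\,\sin\omega s\;ds\ }
\end{equation}

The mechanism is that of Gabor's holography \cite{Gabor}. The endpoint at the horizon supplies a reference amplitude $\pm i/\omega$, which is the same for every geometry. The small phase gathered during the fall interferes with it, and so appears linearly in a probability.

A further integration by parts puts Eq.~(\ref{beta}) in an absolutely convergent form. With $Z=-\dot D$,
\begin{equation}\label{betaZ}
\beta(\omega)=\frac4\omega\left[D_\infty+\int_0^\infty Z(s)\,(1-\cos\omega s)\,ds\right].
\end{equation}
The function $\tilde Z=Z-1/(\kappa s^2)$ is smooth on $[0,\infty)$ and integrable together with its derivatives. Its integral is $c-D_\infty$. Hence
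\begin{align}
\beta(\omega)&=\frac{2\pi}{\kappa}+\frac{4}{\omega}\big[c+h(\omega)\big],\label{betah}\\
h(\omega)&=-\int_0^\infty\tilde Z(s)\cos\omega s\,ds,\nonumber
\end{align}
where $h=O(\omega^{-2})$ at large $\omega$.

\subsection{Large gap at arbitrary frequency}\label{large}

To connect with earlier work, we also record the complementary limit $\omega\to\infty$ at fixed $\nu$ and $l$. Its leading term is known \cite{Scully,Camblong}, and local corrections of this kind are studied in Refs.~\cite{Sen,Pantig,Uktamov}.

Insert into Eq.~(\ref{A}) a smooth cutoff $\chi$, equal to $1$ for $s\le1$ and $0$ for $s\ge2$. For the part containing $1-\chi$, use Eq.~(\ref{ibp}) with $X=e^{-i\nu t}(F,fF')^T$ and $\bm a=(1-\chi,0)$. There are no boundary terms, and each step gains a factor $1/\omega$. This part is smaller than every power of $1/\omega$.

Near the horizon $G=s^{i\xi}\mathcal{G}(s)$, where $\xi=\nu/\kappa$ and $\mathcal{G}$ is smooth. Up to a constant phase, $\mathcal{G}$ has the Taylor series $1+G_1s+\cdots$. The standard endpoint expansion \cite{Erdelyi} gives
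\begin{equation}\label{series}
A_\pm\sim\sum_{n\ge0}G_n\,\Gamma(1+n+i\xi)\,(\mp i\omega)^{-1-n-i\xi},
\end{equation}
with $G_0=1$. It follows by approximating $\chi\mathcal{G}$ to order $s^N$ by a polynomial times $e^{-s}$, and integrating the remainder by parts $N$ times. Equations~(\ref{geo}) and (\ref{Ft}) give
\begin{align}
G_1&=-\frac{i\nu\E f''(0)}{4\kappa^2}+\E\tilde F'(0),\nonumber\\
\tilde F'(0)&=\frac{1}{\kappa+i\nu}\left[\frac{l(l+1)}{2r_g^2}-\frac{i\nu r'(0)}{r_g}\right].
\end{align}
Thus $\mathrm{Im}[(1+i\xi)G_1]=\nu c$ for every $l$. Using $|\Gamma(1+i\xi)|^2=\pi\xi/\sinh\pi\xi$, we find
\begin{equation}\label{planck}
\omega^2|A_+|^2=\frac{2\pi\xi}{e^{2\pi\xi}-1}\left[1-\frac{2\nu c}{\omega}+O(\omega^{-2})\right].
\end{equation}
Apart from their leading factors, the two series (\ref{series}) differ only by $\omega\to-\omega$. Even powers therefore cancel in the logarithm of the ratio, and
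\begin{equation}\label{largeratio}
\ln\frac{P_-}{P_+}=\nu\left[\frac{2\pi}{\kappa}-\frac{16\pi\E\,p_t(r_g)}{\kappa^2\,\omega}\right]+O(\omega^{-3}).
\end{equation}
This agrees with Eq.~(\ref{betah}). The first correction measures the tangential pressure at the horizon and vanishes in vacuum. Pantig \textit{et al.} \cite{Pantig} noticed the Schwarzschild cancellation for a mode with an inserted factor $1/r$, and left the complete scattering mode open.

\section{Results and discussions}\label{res}

\subsection{Reconstruction of the halo}

Two geometries that agree near the horizon have the same series (\ref{series}) to all orders. The large-gap expansion of $P_-/P_+$ is therefore blind to a change of the halo at finite distance. The function $\beta(\omega)$ is not.

\result{2}\textit{Among all geometries obeying (H1) and (H2), the functions $\beta_1(\omega)$ and $\beta_2(\omega)$, $\omega>0$, of two beams with distinct admissible energies determine $f(x)$ and $r(x)$ uniquely. In particular, they determine $r_g$, $\rho$, $p_r$ and $p_t$. For a single beam, every such geometry shares its $\beta(\omega)$ with infinitely many others.}

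\medskip
The proof is constructive and has three steps.

\emph{Step 1: from $\beta$ to $D$.} By Eq.~(\ref{betah}), the behavior of $\beta$ at large $\omega$ gives $\kappa$ and $c$, and then $h(\omega)$ is known. By Eq.~(\ref{betaZ}), $\omega\beta/4\to\E$ as $\omega\to0$. Since $h$ is integrable, we can invert the cosine transform and integrate in $s$:
\begin{equation}\label{inv}
D(s)=\frac{1}{\kappa s}+c+\frac2\pi\int_0^\infty h(\omega)\,\frac{\sin\omega s}{\omega}\,d\omega .
\end{equation}
This gives $\E_1$, $\E_2$, $D_1$ and $D_2$.

\emph{Step 2: matching the two clocks.} Let $\varphi(s)$ be the remaining proper time of the second atom at the radius where that of the first is $s$. It is smooth, with
\begin{equation}\label{init}
\dot\varphi=v_1/v_2,\qquad \varphi(0)=0,\qquad\dot\varphi(0)=\E_1/\E_2 .
\end{equation}
From $v_i^2=\E_i^2-f$ and $fD_i=\E_i+v_iq$ we obtain
\begin{align}
\E_1^2-\E_2^2\dot\varphi^2&=f\,(1-\dot\varphi^2),\label{fphi}\\
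f\,[D_1(s)-D_2(\varphi)\dot\varphi]&=\E_1-\E_2\dot\varphi .\nonumber
\end{align}
Eliminating $f$ leaves an equation that contains only the data,
\begin{equation}\label{ode}
D_1(s)-D_2(\varphi)\,\dot\varphi=\frac{1-\dot\varphi^2}{\E_1+\E_2\dot\varphi}.
\end{equation}
It is the quadratic
\begin{equation*}
(\E_2D_2-1)\dot\varphi^2+(\E_1D_2-\E_2D_1)\dot\varphi=\E_1D_1-1 .
\end{equation*}
Because $\E_iD_i>\E_i^2/f>1$, there is exactly one positive root, and it is a smooth function of $s>0$ and $\varphi>0$. Ordinary uniqueness therefore holds away from $s=0$.

It remains to treat the singular initial point. Let $\varphi$ and $\psi$ solve Eq.~(\ref{ode}) with the initial data in Eq.~(\ref{init}), and set
\begin{equation*}
\Delta(s)=\int_{\psi(s)}^{\varphi(s)}D_2(s')\,ds' .
\end{equation*}
Since $\varphi/\psi\to1$, we have $\Delta\to0$ as $s\to0$. Subtracting the two copies of Eq.~(\ref{ode}) gives $|\dot\Delta|\le C|\dot\varphi-\dot\psi|$.

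For small $s$, the function $D_2$ is comparable to $1/s$ and $|\dot D_2|\le C/s^2$. Hence $|\varphi-\psi|\le Cs|\Delta|$, and the identity
\begin{equation*}
D_2(\varphi)(\dot\varphi-\dot\psi)=\dot\Delta-[D_2(\varphi)-D_2(\psi)]\dot\psi
\end{equation*}
yields $|\dot\varphi-\dot\psi|\le C(s|\dot\Delta|+|\Delta|)$. Together these give $|\dot\Delta|\le C|\Delta|$ for small $s$. By Gronwall's inequality $\Delta=0$ there, and so $\varphi=\psi$ everywhere.

\emph{Step 3: the metric.} We have $\dot\varphi\ne1$ because $\E_1\ne\E_2$. Along the first trajectory, Eqs.~(\ref{fphi}), (\ref{geo}) and (\ref{D}) then give in turn
\begin{gather}
f=\frac{\E_1^2-\E_2^2\dot\varphi^2}{1-\dot\varphi^2},\qquad x=\int_0^s\sqrt{\E_1^2-f}\;ds',\nonumber\\
q=\frac{fD_1-\E_1}{\sqrt{\E_1^2-f}} .\label{recon}
\end{gather}
Since $r/x\to1$ at infinity, $r_g=\lim_{s\to\infty}x\sqrt q$, and finally $r=r_g/\sqrt q$. The stress tensor follows from Eq.~(\ref{stress}).

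To see that one beam is insufficient, regard $f$ as a function of $s$ and add to it a small smooth bump with compact support in $(0,\infty)$. Keep $D$, $\E$ and $r_g$ fixed. Define new functions $x(s)$ and $q(s)$ by Eq.~(\ref{recon}), and put $r=r_g/\sqrt q$. For a small bump, $f$, $\E^2-f$ and $q$ stay positive. Outside the bump the metric is unchanged up to a shift of $x$, so (H1) and (H2) persist. The new geometry has the same $D$, and hence the same $\beta$. It is a different geometry, because $f(s)$ is the invariant $-(\partial_t)^2$ along the fall. This completes the proof of Result 2.

One beam does suffice if it is known that $r=r_g+x$ with a given $r_g$. In that case $\dot r$ is the positive root $v$ of $v^2+(qv+\E)/D=\E^2$. This is a regular differential equation for $r(s)$, since $1/D$ is smooth at $s=0$.

\subsection{Heating and cooling by a halo}

The kernel in Eq.~(\ref{betaZ}) is nonnegative. A pointwise inequality for $Z$ therefore orders the temperatures at all gaps at once. We apply this to halos with $r=r_g+x$, a class that contains PFDM. Let $f_0=1-r_g/r$, and let $\beta_S(\omega;r_g)$ be the inverse temperature for the Schwarzschild BH of radius $r_g$ at the same energy.

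\result{3}\textit{Let $\E\ge2$, $r=r_g+x$, and suppose that $r^2|\rho|$ is nonincreasing and not identically zero. For every $\omega>0$:}
\begin{itemize}
\item[(a)] \textit{if $\rho\ge0$, then $\beta(\omega)>\beta_S(\omega;r_g)$;}
\item[(b)] \textit{if $\rho\le0$ and $f-f_0\le3/8$, then $\beta(\omega)<\beta_S(\omega;r_g)$;}
\item[(c)] \textit{$\beta_S(\omega;r_g)$ increases strictly with $r_g$.}
\end{itemize}
\textit{The same statements hold in the potential-free model.}

\medskip
Part (a) is a finite-gap counterpart of Visser's bound on the Hawking temperature of a BH surrounded by matter \cite{Visser}.

For the proof we use units with $r_g=1$. Differentiating Eq.~(\ref{D}) gives $Z=Z_1+Z_2+Z_3$, where
\begin{equation}\label{Zs}
Z_1=\frac{f'}{2r^2f},\quad Z_2=\frac{2v^2}{r^3f},\quad Z_3=v\Big(\E+\frac{v}{r^2}\Big)\frac{f'}{f^2}.
\end{equation}

\emph{The Schwarzschild case.} Here $v_0^2=\E^2-1+1/r\ge3$, and
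\begin{equation*}
Z_1^0=\frac1{2r^3x},\quad Z_2^0=\frac{2v_0^2}{r^2x},\quad Z_3^0=\frac{v_0(\E+v_0/r^2)}{x^2}.
\end{equation*}
We have
\begin{align*}
Z_1^0/Z_3^0&\le\frac{x}{2r^3v_0\E}\le\frac1{27\sqrt3},\\
Z_2^0/Z_3^0&\le\frac{2x}{r^2+1}\le\sqrt2-1 .
\end{align*}
The third term thus carries a fraction $\theta\ge0.69$ of the sum $Z^0$.

Put $n_j=-x\,d\ln Z_j^0/dx$ and $\zeta=x/(2r^2v_0^2)\le1/24$. Then
\begin{gather*}
n_1=1+\frac{3x}{r},\qquad n_2=1+\frac{2x}{r}+2\zeta,\\
n_3=2+\zeta+\Big(\zeta+\frac{2x}{r}\Big)\frac{v_0}{\E r^2+v_0}.
\end{gather*}
Both $n_1$ and $n_2$ lie in $[1,4]$, and $2\le n_3\le2+\frac1{12}+\sqrt2-1<\frac52$. The weighted mean $-x\,d\ln Z^0/dx$ therefore lies between $1+\theta\ge1.69$ and $4-\frac32\theta<3$.

Since $v_0$ decreases outward from the value $\E$, we also have $\sqrt3/2\le v_0/\E\le sv_0/x\le1$. Regarding $Z^0$ as a function of $s$, we conclude that
\begin{equation}\label{slope}
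1<-\frac{d\ln Z^0}{d\ln s}<3 .
\end{equation}
For a general radius, scaling replaces $Z^0(s)$ by $Z^0(s/r_g)/r_g$. The left inequality shows that this increases strictly with $r_g$, and Eq.~(\ref{betaZ}) proves (c).

\emph{Comparison at equal radius.} Write $f=1-\mu/r$, so that $\mu(1)=1$ and $\mu'=8\pi r^2\rho$. The function $\mu$ is concave and nondecreasing in case (a), and convex and nonincreasing in case (b). Fix a radius $r$, and write the tangent to $\mu$ there as $1+k_0+k_1\bar x$, where $\bar x$ is the running coordinate. Then $k_0,k_1\ge0$ in case (a) and $k_0,k_1\le0$ in case (b). In both cases $\mu$ lies between $1$ and this tangent. Hence, at every radius,
\begin{equation}\label{kbound}
|f-f_0|\le\frac{|k_0|+|k_1|\bar x}{1+\bar x}\le k\equiv\max(|k_0|,|k_1|).
\end{equation}
At the chosen radius,
\begin{equation}\label{ratios}
f/f_0=1-k_1-k_0/x,\qquad f'/f_0'=1-k_1+k_0 .
\end{equation}
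Let $s$ and $s_0$ be the proper times from this radius to the horizon, with and without the halo.

\emph{Case (a).} Here $v\ge v_0$ and $0<f/f_0\le1-k_1$. By Eq.~(\ref{ratios}), $Z_1\ge Z_1^0$, $Z_2\ge Z_2^0$, and
\begin{equation*}
\frac{Z_3}{Z_3^0}\ge\frac{1-k_1+k_0}{(1-k_1)^2}\ge(1+k_1)(1+k_0)\ge1+k .
\end{equation*}
With $\eta=\min(k,1)$, this gives $Z(s)\ge(1+0.69\eta)Z^0(s_0)$.

Everywhere $0\le f_0-f\le\eta$, so $1\le v^2/v_0^2\le1+\eta/3$. Therefore $1\le s_0/s\le(1+\eta/3)^{1/2}$, and Eq.~(\ref{slope}) gives $Z^0(s)\le(1+\eta/3)^{3/2}Z^0(s_0)$. By convexity, and since $(4/3)^{3/2}<1.69$, we have $(1+\eta/3)^{3/2}\le1+0.69\eta$ on $[0,1]$. Thus $Z(s)\ge Z^0(s)$.

\emph{Case (b).} Now $v\le v_0$ and $f/f_0\ge1+|k_1|$, so $Z_1\le Z_1^0$ and $Z_2\le Z_2^0$. Either $Z_3\le0$, or
\begin{equation*}
\frac{Z_3}{Z_3^0}\le\frac{1+|k_1|-|k_0|}{(1+|k_1|)^2}\le\frac1{1+k}.
\end{equation*}
The last step is immediate if $k=|k_1|$. If $k=|k_0|$, it follows from $(1+|k_1|-k)(1+k)\le1+|k_1|$. With $\eta=\min(k,3/8)$, we get
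\begin{equation*}
Z(s)\le\Big(1-\frac{0.69\,\eta}{1+\eta}\Big)Z^0(s_0)\le\Big(1-\frac\eta2\Big)Z^0(s_0).
\end{equation*}
Everywhere $0\le f-f_0\le\eta$, so $(1-\eta/3)^{1/2}\le s_0/s\le1$. Equation~(\ref{slope}) gives
\begin{equation*}
Z^0(s)\ge(1-\eta/3)^{3/2}Z^0(s_0)\ge(1-\eta/2)Z^0(s_0).
\end{equation*}
Thus $Z(s)\le Z^0(s)$.

In both cases $\rho(r_g)\ne0$, so $\kappa$ differs from its Schwarzschild value and $Z\ne Z^0$ near $s=0$. Equation~(\ref{betaZ}) then gives the strict inequalities (a) and (b).

In the potential-free model, $Z$ is the single term $(\E+v)^2f'/(2f^2)$. It obeys the same comparison bounds as $Z_3$, and its Schwarzschild exponent lies in $[2,2+\zeta]$. The argument therefore holds with $\theta=1$. This completes the proof of Result 3.

\subsection{Perfect fluid dark matter}

By Eq.~(\ref{rhopfdm}), $r^2|\rho|$ is proportional to $1/r$ for PFDM. For $-2M<\alpha<0$, part (a) applies and $r_g>2M$. For $0<\alpha\le2M$, we have $r_g\le2M$ and $f-f_0\le\alpha/(er_g)\le1/e<3/8$, so part (b) applies. Combining each case with part (c) gives the comparison at fixed $M$.

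\result{4}\textit{For $\E\ge2$ and every gap $\omega>0$, the PFDM inverse temperature $\beta_\alpha$ satisfies}
\begin{equation}\label{pf}
\begin{aligned}
\beta_\alpha(\omega)&<\beta_S(\omega;2M)&&\text{for }0<\alpha\le2M,\\
\beta_\alpha(\omega)&>\beta_S(\omega;2M)&&\text{for }-2M<\alpha<0 .
\end{aligned}
\end{equation}
\textit{This holds both with the exact modes and in the potential-free model.}

\medskip
We can now compare directly with Ref.~\cite{BW}, using its model but an admissible trajectory. Equation~(\ref{softA}) gives
\begin{equation}
P_{ex}=\frac{g^2}{\omega^2}\Big[1-\tfrac12\beta_\alpha(\omega)\,\nu+O(\nu^2)\Big].
\end{equation}
The value at $\nu=0$ does not depend on the halo. For $\E\ge2$, any gap and sufficiently small $\nu>0$, every $\alpha\in(0,2M]$ \emph{enhances} the emission over the Schwarzschild value.

The same is true at any fixed $\nu$ and any admissible energy once the gap is large enough. Indeed, the leading term of Eq.~(\ref{planck}) increases with $\kappa$, and for $\alpha>0$ Eq.~(\ref{rg}) gives
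\begin{equation}
4M\kappa=\frac{(w+1)(w+\ln w)}{w^2}>1\qquad(w\ge1).
\end{equation}
The $w$ derivative of this expression has the sign of $1-(w+2)\ln w$, which vanishes only at $w\approx1.348$. The large-gap emission therefore has a single turning point. It is a maximum, located at
\begin{equation}
\alpha_*\approx1.21M,\qquad 4M\kappa\approx2.13 .
\end{equation}
Nothing changes at $\alpha_c\approx0.538M$, where $w=e$. That value extremizes $r_g$, but the surface gravity also contains the local density. In both regimes, suppression occurs for the positive-density branch $\alpha<0$, where $4M\kappa=(w-1)(w-\ln w)/w^2<1$.

\subsection{Range of validity}

Our results hold to lowest order in the coupling, with adiabatic switching and the Boulware state. Cavity walls at finite distance change the problem \cite{Lobos}. The remainder in Result 1 is controlled at each fixed gap, and we do not claim uniformity as $\omega\to0$.

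Result 2 assumes exact data at all gaps. Its linear step does not amplify mean-square errors, since Plancherel's theorem gives $\int(\beta-\tilde\beta)^2d\omega=8\pi\int(D-\tilde D)^2ds$ whenever $D-\tilde D$ is square integrable. The stress tensor involves further derivatives, and we have not analyzed its recovery from noisy counts.

Results 3 and 4 use $\E\ge2$, and we have not settled the ordering at all gaps for slower atoms. In four dimensions these results concern the ratio $P_-/P_+$. The absolute flux also contains the greybody factor, which depends on the halo.

\section{Concluding remarks}\label{concl}

Acceleration radiation is usually regarded as a probe of the horizon alone. We have shown that it records the entire exterior. The temperature of its soft photons, as a function of the atomic gap, is given exactly by the sine transform (\ref{beta}), with the scattering of the field included. Two beams determine any smooth static spherical halo in our class, whereas one beam does not.

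The same formula orders the temperatures at every gap. For sufficiently fast atoms, PFDM cools the radiation when its density is positive and heats it when its density is negative, with no critical value in either range considered.

The setting remains a thought experiment. It would be interesting to extend the reconstruction to rotating BHs and to the electromagnetic field, and to quantify what can be recovered from a finite band of gaps, as would be available in an analogue system.

\end{document}
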